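\documentclass[notitlepage]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\nn}{\mathbf n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Blow-up rates and exact multiplicity]{Blow-up rates and exact multiplicity for singular equations with critical and supercritical exponents}
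\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the positive solutions of
\[
-\De u-\frac{\mu u}{|x|^2}=u^{2^*-1}-\eps u^q\quad\text{in }\Om,\qquad u\in H^1_0(\Om)\cap L^{q+1}(\Om),
\]
in a smooth bounded domain $\Om\subset\Rn$ containing $0$. For all $N\ge3$, $0<\mu<(\frac{N-2}2)^2$, $q>2^*-1$ and small $\eps$, exactly one solution concentrates at the origin, and we compute its blow-up rate. The law found by Bhakta and Santra changes at a new critical value of $q$. For $N\geq4$ we classify all solutions as $\eps\to0$, with no assumption on the energy. In particular there are exactly two in every star-shaped domain. This count fails for $N=3$, even in a ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\Rn$, $N\ge3$, be a smooth bounded domain with $0\in\Om$. Our subject is the behaviour, as $\eps\to0^+$, of the solutions of
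\begin{equation}\label{P}
\left\{\begin{aligned}
Lu:=-\De u-\frac{\mu u}{|x|^2}&=u^p-\eps u^q&&\text{in }\Om,\\
u&>0&&\text{in }\Om,\\
u&\in X:=H^1_0(\Om)\cap L^{q+1}(\Om).
\end{aligned}\right.
\end{equation}
Throughout the paper
\[
q>p=2^*-1=\frac{N+2}{N-2},\qquad 0<\mu<\bar\mu:=m^2,\qquad m:=\frac{N-2}2 .
\]
We put $\ba=\sqrt{\bar\mu-\mu}$, $\nu=m-\ba$, $\nu'=m+\ba$ and
\[
\al=2\ba=N-2-2\nu,\qquad \sigma=m(q-p),\qquad \kappa=(q-1)\nu-2 .
\]
If $u$ solves \eqref{P}, then $\la^mu(\la x)$ solves the same problem in $\Om/\la$, with $\eps\la^{-\sigma}$ in place of $\eps$.

By Terracini \cite{T}, the positive solutions of $LU=U^p$ in $D^{1,2}(\Rn)$ are the functions $U_\la=\la^{-m}U(\cdot/\la)$, where
\[
U(x)=|x|^{-\nu}\big(1+A^{-1}|x|^{\al/m}\big)^{-m},\qquad A=\frac{N\al^2}{N-2}.
\]
They minimise the quotient
\[
S(u)=\frac{\|u\|^2}{\|u\|_{2^*}^2},\qquad \|u\|^2:=\int\Big(|\na u|^2-\mu\frac{u^2}{|x|^2}\Big)dx .
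\]
The minimum $\cS$ is smaller than the Sobolev constant $\cS_N$. It is also the infimum of $S$ on $C_c^\infty(\Om)$, and it is not attained in $H^1_0(\Om)$.

For a solution close to $U_\la$, the Pohozaev identity suggests that $\eps\int u^{q+1}$ has order $\la^\al$. Replacing $u$ by $U_\la$ gives $\eps\approx\la^{\sigma+\al}$. This makes sense only if $U\in L^{q+1}$, that is, if $\kappa-\al=(q+1)\nu-N$ is negative. When $\kappa>\al$, the integral is instead carried by a core of radius about $\la^2$, in which the absorption is not a perturbation. We shall prove the following laws.

\medskip
\begin{center}
\begin{tabular}{c|c|c|c}
Range of $q$&$(q+1)\nu<N$&$(q+1)\nu=N$&$(q+1)\nu>N$\\ \hline
Order of $\eps$&$\la^{\sigma+\al}$&$\la^{\sigma+\al}/|\log\la|$&$\la^{\sigma+\kappa}$
\end{tabular}
\end{center}
\medskip

For $\mu=0$ the asymptotics of variational solutions are due to Merle and Peletier \cite{MP}. For $\mu>0$ and lower order or subcritical perturbations, see Cao--Peng \cite{CP} and Ramaswamy--Santra \cite{RS}. Problem \eqref{P} was studied by Bhakta and Santra \cite{BS}, who classified the singularity at $0$ and obtained the following.

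\medskip
\noindent{\bf Theorem} (Bhakta--Santra \cite[Theorems 1.10 and 1.11]{BS}). {\it Let $\Om$ be star-shaped.
\begin{itemize}
\item[(i)] Along some sequence $\eps_n\to0$ there are solutions $u_n$, bounded in $L^{2^*}$, with $S(u_n)\to\cS$.
\item[(ii)] Suppose that $\nu<\frac{N-2}4$ and $q<\frac{1+\nu}\nu$, that $u_n$ is such a sequence, and that $v_n=|x|^\nu u_n$ attains its maximum at $0$. Then, along a subsequence, $\eps_n\|v_n\|_\infty^{2(\sigma+\al)/\al}$ has an explicit positive limit, and $\|v_n\|_\infty u_n$ tends to a multiple of the Green function.
\end{itemize}}

\medskip
Later work has dealt with the pure absorption equation \cite{CF} and with entire solutions of the fractional equation \cite{BGM}. We know of no extension of (ii), and of no uniqueness result for \eqref{P}.

Define $G=|x|^{-\nu'}-H$, where $H\in H^1(\Om)$ solves $LH=0$ with $H=|x|^{-\nu'}$ on $\pa\Om$. Set
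\[
h=\lim_{x\to0}|x|^\nu H(x)>0,\qquad \cK=\frac{(q+1)\,\al^2\omega_NA^{N-2}\,h}{2\sigma},
\]
where $\omega_N=|\mathbb S^{N-1}|$; see Lemma \ref{l:poh}. In the notation of \cite{BS}, $h=\al\omega_N|R(0)|$. For $\kappa>0$, C\^{\i}rstea and F\u arc\u a\c seanu \cite{CF} proved that
\begin{equation}\label{TF}
LT+T^q=0\quad\text{in }\Rn\setminus\{0\},\qquad \lim_{|x|\to\infty}|x|^\nu T(x)=1
\end{equation}
has a unique positive solution $T$. It will be the profile of the core.

Our first result covers all $\mu$, all $q$ and all domains.

\begin{theorem}\label{t1}
For every small $\eps>0$, problem \eqref{P} has a solution $u_\eps$ with the following properties, where $\la_\eps:=\||x|^\nu u_\eps\|_\infty^{-2/\al}$.
\begin{itemize}
\item[(i)] $u_\eps\le CU_{\la_\eps}$. As $\eps\to0$, we have $\la_\eps\to0$, $\|u_\eps-U_{\la_\eps}\|\to0$ and
\[
\la_\eps^{-\ba}u_\eps\to A^mG\quad\text{in }C^1_{loc}(\overline\Om\setminus\{0\}).
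\]
\item[(ii)] As $\eps\to0$,
\begin{align*}
\eps\la_\eps^{-\sigma-\al}&\to\cK\Big/\int_{\Rn}U^{q+1}dx&&\text{if }(q+1)\nu<N,\\
\eps\la_\eps^{-\sigma-\al}|\log\la_\eps|&\to\cK/\omega_N&&\text{if }(q+1)\nu=N,\\
\eps\la_\eps^{-\sigma-\kappa}&\to\Big(\cK\Big/\int_{\Rn}T^{q+1}dx\Big)^{\kappa/\al}&&\text{if }(q+1)\nu>N.
\end{align*}
\item[(iii)] Let $u_n$ solve \eqref{P} with $\eps=\eps_n\to0$. Assume that either
\begin{itemize}
\item[(a)] $u_n$ is bounded in $L^{2^*}(\Om)$ and $S(u_n)\to\cS$, or
\item[(b)] $u_n\to0$ locally uniformly in $\Om\setminus\{0\}$.
\end{itemize}
Then $u_n=u_{\eps_n}$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis on the maximum in \cite{BS} has to be dropped, because no solution satisfies it. Indeed, suppose that $v=|x|^\nu u$ is continuous and $v(0)>0$. Then $u\to\infty$ at $0$, so $\operatorname{div}(|x|^{-2\nu}\na v)>0$ near $0$. The spherical mean $\bar v$ is bounded and satisfies $(r^{\al+1}\bar v')'>0$. This forces $\bar v'>0$, and so $\bar v(r)>v(0)$ for small $r$.
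\end{remark}

We next remove every hypothesis on the solutions. Let $\bar u_\eps\ge0$ be a global minimiser in $X$ of
\[
I_\eps(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Om|u|^{p+1}dx+\frac\eps{q+1}\int_\Om|u|^{q+1}dx .
\]

\begin{theorem}\label{t2}
Let $N\ge4$. Then $\eps^{1/(q-p)}\bar u_\eps\to1$ locally uniformly in $\Om\setminus\{0\}$. If $u_n$ is any solution of \eqref{P} with $\eps=\eps_n\to0$, then along a subsequence one of the following holds:
\begin{itemize}
\item[(i)] $u_n=u_{\eps_n}$;
\item[(ii)] $u_n=\bar u_{\eps_n}$;
\item[(iii)] $u_n$ converges in $H^1_0(\Om)$ to a positive solution of $Lu=u^p$.
\end{itemize}
If $\Om$ is star-shaped with respect to $0$, then for all small $\eps$ problem \eqref{P} has exactly two solutions, $u_\eps$ and $\bar u_\eps$.
\end{theorem}

The restriction on the dimension is sharp.

\begin{theorem}\label{t3}
Let $N=3$ and $q>5$. There are a ball $\Om\ni0$, not centred at $0$, and $\mu_0>0$ such that for each $\mu\in(0,\mu_0)$ problem \eqref{P} has at least three solutions for all small $\eps$.
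\end{theorem}

\begin{remark}
Our a priori estimates use moving spheres in the manner of Li--Zhang \cite{LZ} and Jin--Li--Xu \cite{JLX}, in the integral form of \cite{T}. Reading the rate from the Pohozaev identity follows \cite{Han,MP,BS}. Subtracting two such identities to get uniqueness is also a known device; see \cite{DLY}. The treatment of $\bar u_\eps$ adapts the boundary layer analysis of Angenent \cite{An} and Cl\'ement--Sweers \cite{CS}. Like \cite[Theorem 1.11]{BS}, our results do not cover $p>2^*-1$.
\end{remark}

{\bf Notation:}
\begin{itemize}
\item Functions in $H^1_0(\Om)$ are extended by zero, and $\nn$ is the outer normal.
\item $\hat u(t,\omega)=e^{mt}u(e^t\omega)$ for $(t,\omega)\in\mathbb R\times\mathbb S^{N-1}$. The function $\Phi:=\hat U$ is comparable to $e^{-\ba|t|}$.
\item $C$ and $c$ are positive constants independent of $\eps$ and $n$.
\item $a_n\sim b_n$ means $a_n/b_n\to1$.
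\end{itemize}

\section{Upper estimate, Pohozaev identity and moving spheres}

In the variables $(t,\omega)$ the equation becomes
\begin{equation}\label{cyl}
-\hat u_{tt}-\De_\omega\hat u+\ba^2\hat u=\hat u^p-\eps e^{-\sigma t}\hat u^q .
\end{equation}
The functions that we compare on the cylinder tend to $0$ as $t\to-\infty$. The maximum principle there amounts to evaluation at a positive maximum.

\begin{lemma}\label{l:KO}
Every nonnegative weak solution $u\in X$ of $Lu=u^p-\eps u^q$, $\eps>0$, satisfies
\begin{equation}\label{KO1}
u\le(2/\eps)^{\frac1{q-p}}+(2\mu/\eps)^{\frac1{q-1}}|x|^{-\frac2{q-1}}.
\end{equation}
Consequently $u\in C^2(\overline\Om\setminus\{0\})$, $|x|^mu\to0$ as $x\to0$, and
\begin{equation}\label{KO}
\eps u^{q-1}\le C(|x|^{-2}+u^{p-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the right side of \eqref{KO1}. Since $\frac2{q-1}<m$, it is superharmonic and belongs to $H^1(\Om)$. Where $u>\psi$ we have $\mu|x|^{-2}u+u^p-\eps u^q\le0$. Testing with $(u-\psi)_+$ gives \eqref{KO1}. Hence at each point either $\eps u^{q-p}\le C$ or $\eps u^{q-1}\le C|x|^{-2}$, which gives \eqref{KO}.
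\end{proof}

For a solution of \eqref{cyl} define
\[
P(t)=\int_{\mathbb S^{N-1}}\Big(\frac{\hat u_t^2-|\na_\omega\hat u|^2-\ba^2\hat u^2}2+\frac{\hat u^{p+1}}{p+1}-\eps e^{-\sigma t}\frac{\hat u^{q+1}}{q+1}\Big)d\omega .
\]
Then
\begin{equation}\label{Pprime}
P'(t)=\frac{\sigma\eps}{q+1}e^{-\sigma t}\int_{\mathbb S^{N-1}}\hat u^{q+1}d\omega .
\end{equation}
If $\hat u\to0$ at one end of the cylinder and \eqref{KO} holds, then $P\to0$ at that end, by gradient estimates.

\begin{lemma}\label{l:poh}
The limit $h$ exists and is positive, and every solution of \eqref{P} satisfies
\begin{align}
\frac12\int_{\pa\Om}|\na u|^2\langle x,\nn\rangle dS&=\frac{\sigma\eps}{q+1}\int_\Om u^{q+1}dx.\label{poh}
\intertext{Moreover,}
\int_{\pa\Om}|\na G|^2\langle x,\nn\rangle dS&=\al^2\omega_Nh .\label{pohG}
\end{align}
\end{lemma}

\begin{proof}
These identities appear in \cite{BS}; we recall the argument. Multiply the equation by $x\cdot\na u+mu$ and integrate over $\Om\setminus B_{e^t}$. The inner boundary term is $P(t)$, and letting $t\to-\infty$ gives \eqref{poh}.

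By the maximum principle $H>0$. Expansion in spherical harmonics gives $\hat H=he^{\ba t}+o(e^{\ba t})$ in $C^1$ as $t\to-\infty$, with a remainder of zero spherical mean. Thus $h>0$. For $G$ the inner boundary term is the quadratic part of $P$, which equals
\[
\tfrac12\omega_N\ba^2\big[(e^{-\ba t}+he^{\ba t})^2-(e^{-\ba t}-he^{\ba t})^2\big]+o(1)=\tfrac12\al^2\omega_Nh+o(1).\qedhere
\]
\end{proof}

Given $y\in\Rn$ and $s>0$, write
\[
k=\frac s{|x-y|},\qquad x^s=y+k^2(x-y),\qquad u^s(x)=k^{N-2}u(x^s).
\]

\begin{lemma}\label{l:ms}
Let $u$ solve \eqref{P}, let $0<b<r$, and let $y=0$ or $|y|>r$. Put $D_s=\Om\cap\{s<|x-y|<r\}$. Assume that for every $s\in(0,b]$ we have $u^s\le u$ on $\pa D_s$, with strict inequality at some boundary point of each component of $D_s$. Then
\[
(x-y)\cdot\na\big(|x-y|^mu\big)\ge0\quad\text{in }\Om\cap B_b(y)\setminus\{y\}.
\]
\end{lemma}

\begin{proof}
Let $E_s=D_s\cap\{u^s>u\}$. On $E_s$ we have $x^s\in\Om$, $k<1$ and
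\[
-\De u^s=\mu k^4|x^s|^{-2}u^s+(u^s)^p-\eps k^{-2\sigma}(u^s)^q .
\]
Since $x^s=k^2x+(1-k^2)y$ and $x\cdot y\ge0$, we have $|x^s|\ge k^2|x|$. Thus $Lu^s\le(u^s)^p-\eps(u^s)^q$. The same holds at every point of $D_s$ where $u^s>0$.

Let $\zeta=(u^s-u)_+\in H^1_0(D_s)$. Testing with $\zeta$ gives
\[
\cS\|\zeta\|_{2^*}^2\le\|\zeta\|^2\le p\Big(\int_{E_s}(u^s)^{2^*}\Big)^{2/N}\|\zeta\|_{2^*}^2 .
\]
Hence $E_s$ is empty as soon as $\int_{E_s}(u^s)^{2^*}<(\cS/p)^{N/2}$. This holds for small $s$, since the integral is at most $\int_{B_s(y)}u^{2^*}$.

The set of $s\in(0,b]$ with $E_s=\emptyset$ is closed. If $s_0$ belongs to it, then $u^{s_0}<u$ in $D_{s_0}$ by the strong maximum principle. So $|E_s|\to0$ as $s\to s_0$, while $u^s$ stays bounded on $D_s$. The set is therefore also open, and $u^s\le u$ in $D_s$ for all $s\le b$. Differentiating $u-u^s$ on $|x-y|=s$ gives the conclusion.
\end{proof}

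\begin{lemma}\label{l:bd}
There is $\rho=\rho(\Om)>0$, with $B_{7\rho}\subset\Om$, such that every solution of \eqref{P} satisfies
\[
u(z-t\nn(z))\le2^mu(z-\rho\nn(z))\qquad\text{for }z\in\pa\Om,\ 0\le t\le\rho .
\]
\end{lemma}

\begin{proof}
Put $y=z+\rho\nn(z)$. If $\rho$ is small, uniformly in $z$, then $|y|>5\rho$, $B_\rho(y)\cap\Om=\emptyset$, and
\[
\langle x-y,\nn(x)\rangle=-\rho+O(\rho^2)<0\quad\text{on }\pa\Om\cap\overline{B_{5\rho}(y)}.
\]
So a ray from $y$ which meets $\overline\Om$ stays in $\Om$ afterwards, up to distance $5\rho$. For $s\le2\rho$ and $r=5\rho$, it follows that $u^s=0$ on $\pa D_s\setminus\pa B_s(y)$. Also, each component of $D_s$ reaches $\Om\cap\pa B_r(y)$, where $u>0$. Now apply Lemma \ref{l:ms} with $b=2\rho$.
\end{proof}

\section{Classification of blow-up}

From now on $u_n$ solves \eqref{P} with $\eps=\eps_n\to0$, and we pass to subsequences freely. We fix $\rho$ as in Lemma \ref{l:bd}, smaller than the width of a tubular neighbourhood of $\pa\Om$.

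\subsection{Blow-up away from the pole}
Let $\gamma_n=\eps_n^{1/\sigma}$ and $w_n(x)=\gamma_n^mu_n(\gamma_nx)$. Then
\[
Lw_n=f(w_n)\quad\text{in }\Om_n:=\Om/\gamma_n,\qquad f(s):=s^p-s^q .
\]
Write $F(s)=\int_0^sf$ and $d_n=\dist(\cdot,\pa\Om_n)$.

\begin{definition}
The sequence $u_n$ \emph{has a plateau} if $w_n(x_n+\cdot)\to1$ locally uniformly in $\Rn$ for some points $x_n$.
\end{definition}

\begin{lemma}\label{l:sweep}
Let $u_n$ have a plateau. For each $\theta\in(0,1)$ there is $K=K(\theta)$ such that, for large $n$, $w_n\ge\theta$ in $O_n:=\{x\in\Om_n:d_n(x)>K\}$.
\end{lemma}

\begin{proof}
Replace $f$ by $0$ outside $[0,1]$, and let $z$ be a symmetric decreasing minimiser of $\int(\frac12|\na z|^2-F(z))$ in $H^1_0(B_K)$. Then $-\De z=f(z)$ and $0\le z<1$. The minimum is $-F(1)|B_K|+O(K^{N-1})$, and $F(\theta)<F(1)$. Hence $z(0)>\theta$ if $K$ is large.

By Kato's inequality, $w=\min\{w_n,1\}$ satisfies $-\De w\ge f(w)\ge0$ weakly in $\Om_n$. In particular $w$ is locally bounded away from $0$. Consider the set of $y\in O_n$ such that $z(\cdot-y)\le w$ a.e.\ in $B_K(y)$. It is closed in $O_n$, and it contains $x_n$ for large $n$. If $y$ belongs to it, then $w-z(\cdot-y)$ has a positive lower bound in $B_K(y)$. This follows from the weak Harnack inequality in the interior, and from $z=0$ on $\pa B_K$ near the sphere. So the set is open. Since $O_n$ is connected for large $n$, the lemma follows.
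\end{proof}

We use the Liouville theorem of \cite[Theorem 1.1]{LZ}, which applies to $-\De V=g(V)$ when $g(s)s^{-p}$ is nonincreasing. For positive solutions of $-\De V=V^p-\eta V^q$ in $\Rn$ it says the following. If $\eta>0$, then $V$ is constant. If $\eta=0$, then up to translation and scaling $V$ is
\[
W(x)=c_N(1+|x|^2)^{-m},\qquad c_N=(N(N-2))^{m/2}.
\]

\begin{lemma}\label{l:AB}
Suppose that $\max|x|^mu_n\to\infty$. Along a subsequence there are $y_n\in\Om$ with $\dist(y_n,\pa\Om)\ge\rho/2$, and $\ell_n=o(|y_n|)$, such that $V_n=\ell_n^mu_n(y_n+\ell_n\cdot)$ converges in $C^2_{loc}(\Rn)$ to a function $V$, and either
\begin{itemize}
\item[(A)] $V\equiv1$ and $u_n$ has a plateau, or
\item[(B)] $V=W$ and $\eta_n:=\eps_n\ell_n^{-\sigma}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:bd} we can choose $y_n$ with $\dist(y_n,\pa\Om)\ge\rho$ and $|y_n|^mu_n(y_n)\ge c\max|x|^mu_n$. Let $\ell_n=u_n(y_n)^{-1/m}=o(|y_n|)$. Then $V_n(0)=1$, $V_n\le C$ for $|x|\le|y_n|/(2\ell_n)$, and
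\[
-\De V_n=\mu|x+y_n/\ell_n|^{-2}V_n+V_n^p-\eta_nV_n^q .
\]
By \eqref{KO} at $y_n$, the sequence $\eta_n$ is bounded. So $\eta_n\to\eta$, and $V_n$ converges to a positive entire solution of $-\De V=V^p-\eta V^q$. If $\eta>0$, then $V\equiv1$ and $\eta=1$. Thus $\ell_n\sim\gamma_n$, and (A) holds. If $\eta=0$, we obtain (B) after moving $y_n$ by $O(\ell_n)$ and multiplying $\ell_n$ by a constant.
\end{proof}

The dimension enters in the next lemma.

\begin{lemma}\label{l:noB}
Alternative {\rm(B)} is impossible if $N\ge4$. It is also impossible if $N=3$ and $y_n\to0$.
\end{lemma}

\begin{proof}
Assume (B). Let $\varrho_n=\min\{|y_n|/2,\rho/4\}$ and $R_n=\varrho_n/\ell_n\to\infty$. Fix $k_0\in(0,\bar\mu)$ such that $\mu|x|^{-2}\ge k_0\varrho_n^{-2}$ in $B_{\varrho_n}(y_n)$ for all $n$.

{\bf Step 1:} {\it A comparison function.}
By Hardy's inequality, $-\De-k_01_{B_1}$ is coercive. For $\Lambda\ge1$ let $\Gamma$ be its Dirichlet Green function in $B_\Lambda$ with pole $0$, normalised by $|x|^{N-2}\Gamma\to1$ at $0$. It is radial and positive, and
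\[
\Gamma=|x|^{2-N}-\Lambda^{2-N}+k_0(-\De_{B_\Lambda})^{-1}(1_{B_1}\Gamma).
\]
By Fatou's lemma,
\[
\liminf_{x\to0}\big(\Gamma-|x|^{2-N}\big)\ge-\Lambda^{2-N}+\frac{k_0}{(N-2)\omega_N}\int_{B_1}\big(|x|^{2-N}-\Lambda^{2-N}\big)^2dx .
\]
If $N\ge4$ we take $\Lambda=1$, and the right side is $+\infty$. If $N=3$ we take $\Lambda$ so large that it is positive. In both cases $B_{\Lambda\varrho_n}(y_n)\subset\Om$ for large $n$, and we can fix $\tau,\theta\in(0,1)$ and $b>1$ with
\begin{equation}\label{mass}
\theta\tau^{N-2}\Gamma(\tau)>b^{N-2}.
\end{equation}

{\bf Step 2:} {\it A lower bound.}
Fix $K$ with $W>\theta c_N|x|^{2-N}$ on $|x|=K$. In the annulus $K<|x|<\Lambda R_n$ consider
\[
\psi_n(x)=\theta c_NR_n^{2-N}\Gamma(x/R_n).
\]
These functions are uniformly bounded there, and $\psi_n\le V_n$ on the boundary for large $n$. Since $\eta_n\to0$, we have $V_n^p\ge\eta_nV_n^q$ wherever $V_n<\psi_n$. On that set, therefore, $-\De(\psi_n-V_n)\le k_0|x|^{-2}(\psi_n-V_n)$. Testing with $(\psi_n-V_n)_+$ and using Hardy's inequality, we get $V_n\ge\psi_n$ in the annulus.

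{\bf Step 3:} {\it Moving spheres.}
On $|x|=\tau R_n$, uniformly for $0<s\le b$, the Kelvin transforms of $V_n$ about $0$ satisfy
\[
V_n^s\le b^{N-2}(c_N+o(1))|x|^{2-N}<\psi_n\le V_n ,
\]
by \eqref{mass}. Apply Lemma \ref{l:ms} to $u_n$, with centre $y_n$ and radii $b\ell_n<\tau\varrho_n$. It shows that $|x|^mV_n$ is radially nondecreasing in $B_b$. But the limit $|x|^mW$ is strictly decreasing for $|x|>1$, a contradiction.
\end{proof}

\subsection{Blow-up at the pole}

\begin{definition}
Let $\la_n=\||x|^\nu u_n\|_\infty^{-1/\ba}$ and $z_n=\la_n^mu_n(\la_n\cdot)$. The sequence $u_n$ \emph{concentrates} if
\[
\la_n\to0,\qquad \eps_n\la_n^{-\sigma}\to0,\qquad z_n\le CU,\qquad z_n\to U\ \text{ in }C^2_{loc}(\Rn\setminus\{0\}).
\]
\end{definition}

In this case $z_n\to U$ in $L^{2^*}$. Since $\|z_n\|^2\le\int z_n^{2^*}\to\|U\|^2$, also $\|z_n-U\|\to0$.

\begin{proposition}\label{p:pole}
Suppose that $|x|^mu_n\le C$. Along a subsequence, either $u_n$ concentrates, or $u_n$ converges in $H^1_0(\Om)$ to a positive solution $u_0\le C|x|^{-\nu}$ of $Lu_0=u_0^p$.
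\end{proposition}

\begin{proof}
By \eqref{KO}, $|\De u_n|\le C|x|^{-2}u_n$. So Harnack's inequality holds uniformly on the spheres $|x|=r\le\rho$ and on compact subsets of $\Om\setminus\{0\}$.

Fix $\de\in(0,\max\Phi)$ with $p\de^{p-1}<\ba^2$. Each $U_\la$ is a supersolution of our equation. The maximum principle for \eqref{cyl} therefore gives
\begin{equation}\label{comp}
|x|^mu_n\le\de\ \text{in }B_r,\quad u_n\le U_\la\ \text{on }\pa B_r\quad\Longrightarrow\quad u_n\le U_\la\ \text{in }B_r .
\end{equation}
Let $s_n>0$ be the largest $s\le\rho$ such that $|x|^mu_n\le\de$ in $B_s$. Choose $t_0$ with $\Phi(t_0)=\de$, and apply \eqref{comp} with $r=s_n$ and $\la=s_ne^{-t_0}$. Together with the hypothesis, this gives
\begin{equation}\label{inner}
|x|^mu_n\le C(|x|/s_n)^\ba\quad\text{in }\Om .
\end{equation}

{\bf Case 1:} $s_n\ge c$.
Then $u_n\le C|x|^{-\nu}\in L^{2^*}(\Om)$, and
\[
\cS\|u_n\|_{2^*}^2\le\|u_n\|^2\le\int u_n^{2^*}.
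\]
Hence $u_n$ converges, weakly in $H^1_0$ and strongly in $L^{2^*}$, to some $u_0\ne0$. The limit solves $Lu_0=u_0^p$ away from $0$, and so weakly in $\Om$, since a point has zero capacity. It is positive by the strong maximum principle. As $\limsup\|u_n\|^2\le\int u_0^{2^*}=\|u_0\|^2$, the convergence is strong.

{\bf Case 2:} $s_n\to0$.
Now $\max_{|x|=s_n}|x|^mu_n=\de$, so \eqref{KO} shows that $\eps_ns_n^{-\sigma}$ is bounded. Let $\eta$ be its limit. The functions $\hat u_n(t+\log s_n,\omega)$ converge in $C^2_{loc}$ to a bounded positive solution $\phi\le Ce^{\ba t}$ of \eqref{cyl} on the whole cylinder, with $\eta$ in place of $\eps$. It satisfies $\eta e^{-\sigma t}\phi^{q-1}\le C$. Its function $P$ is nondecreasing, and $P(-\infty)=0$.

{\bf Claim:} $\phi_t<0$ at some point.

Otherwise $\phi$ increases, as $t\to+\infty$, to a positive solution $\phi_\infty$ of $-\De_\omega\phi_\infty+\ba^2\phi_\infty=\phi_\infty^p$. Then $P(+\infty)=-\frac1N\int\phi_\infty^{p+1}<0$, which is impossible.

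By the claim there is $b$ such that, for large $n$, $|x|^mu_n$ is not radially nondecreasing in $B_{bs_n}$. So for each $r\in(bs_n,\rho]$ the hypothesis of Lemma \ref{l:ms}, with $y=0$, must fail. That is, $u_n\le u_n^s$ at some point of $\pa B_r$, for some $s\le bs_n$. By \eqref{inner},
\[
\min_{|x|=r}|x|^mu_n\le\max_{|x|=s^2/r}|x|^mu_n\le C(s_n/r)^\ba .
\]
Harnack's inequality and Lemma \ref{l:bd} now give $|x|^mu_n\le C(s_n/|x|)^\ba$ in $\Om$. With \eqref{inner}, this means $u_n\le CU_{s_n}$.

In particular $\phi\le C\Phi$. So $P(+\infty)=0$, and $\eta=0$ by \eqref{Pprime}. The limit has finite energy, and by \cite{T} it equals $\hat U_a$ for some $a>0$. Thus $\tilde z_n=(as_n)^mu_n(as_n\cdot)$ converges to $U$, and $\tilde z_n\le CU$.

It remains to show that $\la_n\sim as_n$, that is, $\sup|x|^\nu\tilde z_n\to1$. Clearly the lower limit is at least $\sup|x|^\nu U=1$. Fix $\la<1$. For small $r$ we have $U<U_\la$ on $\pa B_r$ and $|x|^m\tilde z_n\le\de$ in $B_r$. By \eqref{comp}, $|x|^\nu\tilde z_n\le|x|^\nu U_\la\le\la^{-\ba}$ in $B_r$ for large $n$. Outside $B_r$, $|x|^\nu\tilde z_n\to|x|^\nu U\le1$ uniformly. Letting $\la\to1$ completes the proof.
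\end{proof}

\section{Asymptotic behaviour and uniqueness of concentrating solutions}

\subsection{Asymptotic behaviour}

\begin{lemma}\label{l:out}
Let $\la_n\to0$. Let $\zeta_n\in C^2(\overline\Om\setminus\{0\})$ vanish on $\pa\Om$ and satisfy $|\zeta_n|\le CU_{\la_n}$ in $\Om$, and $|L\zeta_n|\le CU_{\la_n}^p$ for $|x|\ge\la_n$. Suppose that $\hat\zeta_n(t+\log\la_n,\omega)\to y(t)$ in $C^1_{loc}$, and that $e^{\ba t}(\ba y-y')\to2\ba a$ as $t\to+\infty$. Then $\la_n^{-\ba}\zeta_n\to aG$ in $C^1_{loc}(\overline\Om\setminus\{0\})$.
\end{lemma}

\begin{proof}
We have $\la_n^{-\ba}|\zeta_n|\le C|x|^{-\nu'}$, and $\la_n^{-\ba}L\zeta_n\to0$ uniformly away from $0$. By elliptic estimates, a subsequence of $\la_n^{-\ba}\zeta_n$ converges to a solution $\zeta$ of $L\zeta=0$ which vanishes on $\pa\Om$ and satisfies $|\hat\zeta|\le Ce^{-\ba t}$. Expansion in spherical harmonics gives $\hat\zeta=a'e^{-\ba t}+O(e^{\ba t})$ as $t\to-\infty$. So $\zeta=a'G$ by the maximum principle.

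Let $y_n$ be the spherical mean of $\hat\zeta_n$, and put $Y_n=\la_n^{-\ba}e^{\ba t}(\ba y_n-y_n')$. For $\log\la_n\le t\le\log\rho$,
\[
|Y_n'|=\la_n^{-\ba}e^{\ba t}|\ba^2y_n-y_n''|\le C(\la_ne^{-t})^{(p-1)\ba}.
\]
Hence $|Y_n(\log\rho)-Y_n(s+\log\la_n)|\le Ce^{-(p-1)\ba s}$ for fixed $s>0$ and large $n$. Letting $n\to\infty$ and then $s\to\infty$, we find $a'=a$.
\end{proof}

\begin{proposition}\label{p:rate}
If $u_n$ concentrates, then the limits in Theorem \ref{t1}{\rm(i)} and {\rm(ii)} hold for $u_n$.
\end{proposition}

\begin{proof}
Put $\eta_n=\eps_n\la_n^{-\sigma}\to0$. For $|x|\ge\la_n$ we have $\eps_nU_{\la_n}^{q-p}\le C\eta_n$. So Lemma \ref{l:out} applies with $y=\Phi$, and $\la_n^{-\ba}u_n\to A^mG$. By Lemma \ref{l:poh},
\begin{equation}\label{bal}
\eta_n\int z_n^{q+1}=\eps_n\int u_n^{q+1}\sim\cK\la_n^\al .
\end{equation}

{\bf Case 1:} $\kappa<\al$.
Then $U\in L^{q+1}(\Rn)$, and the result follows by dominated convergence.

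For $\kappa\ge\al$ we introduce the core radius $r_n=\eta_n^{1/\kappa}\to0$, and put $T_n(x)=r_n^\nu z_n(r_nx)$. Then
\begin{equation}\label{Tn}
LT_n=r_n^{2-(p-1)\nu}T_n^p-T_n^q,\qquad T_n\le\min\big\{|x|^{-\nu},\,C|x|^{-\frac2{q-1}}\big\}.
\end{equation}
The two bounds come from the definition of $\la_n$ and from \eqref{KO}. Note that $(p-1)\nu<2$ and $\frac{2(q+1)}{q-1}<N$.

To match the core with the bubble, let $v_n=|x|^\nu z_n\le1$ and $\mathcal L=\De-2\nu|x|^{-2}x\cdot\na$. We have
\[
\mathcal Lv_n=-|x|^\nu Lz_n\le(r_n/|x|)^\kappa|x|^{-2},\qquad \mathcal L|x|^{-\ba}=-\ba^2|x|^{-\ba-2}.
\]
Let $B=1+\ba^{-2}$. Since $\kappa>\ba$, the function $v_n+B(r_n/|x|)^\ba$ is $\mathcal L$-superharmonic for $|x|>r_n$. It exceeds $1$ on $|x|=r_n$. Hence, for any fixed $\de>0$,
\begin{equation}\label{match}
\min_{\pa B_\de}v_n-B(r_n/|x|)^\ba\le v_n(x)\le1\qquad\text{for }r_n\le|x|\le\de .
\end{equation}
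Here $\lim_{\de\to0}\lim_{n\to\infty}\min_{\pa B_\de}v_n=1$.

{\bf Case 2:} $\kappa=\al$.
Now $z_n^{q+1}=|x|^{-N}v_n^{q+1}$. Its integral over $B_{r_n}$ equals $\int_{B_1}T_n^{q+1}$, which is bounded. Its integral over $|x|>\de$ is bounded for fixed $\de$. So \eqref{match} gives
\[
\int z_n^{q+1}\sim\omega_N|\log r_n|=\frac{\omega_N}\al|\log\eta_n| .
\]
Taking logarithms in \eqref{bal} yields $|\log\eta_n|\sim\al|\log\la_n|$. Thus $\omega_N\eta_n|\log\la_n|\sim\cK\la_n^\al$.

{\bf Case 3:} $\kappa>\al$.
By \eqref{Tn} and \eqref{match}, every limit point of $T_n$ in $C^2_{loc}(\Rn\setminus\{0\})$ is a positive solution of \eqref{TF}. So $T_n\to T$. The bound in \eqref{Tn} belongs to $L^{q+1}(\Rn)$, and therefore
\[
\eta_n\int z_n^{q+1}=r_n^\al\int T_n^{q+1}\sim\eta_n^{\al/\kappa}\int T^{q+1}.
\]
Together with \eqref{bal}, this is the third limit.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{p:uniq}
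If $u_n$ and $\tilde u_n$ concentrate and correspond to the same $\eps_n$, then $u_n=\tilde u_n$ for large $n$.
\end{proposition}

\begin{proof}
In each of the three cases, Proposition \ref{p:rate} gives $\tilde\la_n\sim\la_n$. So $\tilde z_n:=\la_n^m\tilde u_n(\la_n\cdot)$ converges to $U$, and $\tilde z_n\le CU$. Suppose that $u_n\ne\tilde u_n$ along a subsequence. Let $\xi_n$ be the multiple of $z_n-\tilde z_n$ with $\sup|\xi_n|/U=1$. It solves
\begin{equation}\label{diff}
(-\pa_t^2-\De_\omega+\ba^2+b_n)\hat\xi_n=a_n\hat\xi_n,
\end{equation}
where $0\le a_n\le C\Phi^{p-1}$ and $0\le b_n\le C\eta_ne^{-\sigma t}\Phi^{q-1}$. By Lemma \ref{l:nd}, along a subsequence $\hat\xi_n\to-c_0\Phi'$ in $C^1_{loc}$ for some $c_0\in\mathbb R$. Equivalently, $\xi_n\to c_0Z$, where $Z=\pa_\la U_\la|_{\la=1}$.

{\bf Claim 1:} $c_0\ne0$.

Let $\chi_n(t)=\max_\omega|\hat\xi_n|\le\Phi$. By \eqref{diff} and the maximum principle,
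\[
\chi_n(t)\le C\int_{\mathbb R}e^{-\ba|t-s|}\Phi^{p-1}\chi_n\,ds\le C\Phi(t)\int_{\mathbb R}\Phi^{p-1}\frac{\chi_n}\Phi\,ds .
\]
If $c_0=0$, the last integral tends to $0$ by dominated convergence. This contradicts the normalisation. Changing the sign of $\xi_n$ if necessary, we assume $c_0>0$.

{\bf Claim 2:} $\int e_n\xi_n\,dx<0$ for large $n$, where $e_n=\int_0^1(sz_n+(1-s)\tilde z_n)^qds$.

We have $Z/U\to-\ba$ at $0$. If $U\notin L^{q+1}$, it follows that $\int U^qZ=-\infty$. Otherwise, differentiating $\int U_\la^{q+1}=\la^{-\sigma}\int U^{q+1}$ gives $\int U^qZ<0$. So we can fix $\de$ so small that
\[
\int_{|x|>\de}U^qZ<0,\qquad Z<0\ \text{ on }\pa B_\de,\qquad a_n<\ba^2\ \text{ for }t\le\log\de .
\]
For large $n$ the maximum principle gives $\xi_n\le0$ in $B_\de$. The integral over $|x|>\de$ tends to $c_0\int_{|x|>\de}U^qZ$. This proves the claim.

Let $\zeta_n=\la_n^{-m}\xi_n(\cdot/\la_n)$. Subtracting the identities \eqref{poh} for $u_n$ and $\tilde u_n$, we obtain
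\[
\frac12\int_{\pa\Om}\pa_\nn(u_n+\tilde u_n)\,\pa_\nn\zeta_n\,\langle x,\nn\rangle dS=\sigma\eta_n\int e_n\xi_n\,dx<0 .
\]
On the other hand, Lemma \ref{l:out} with $y=-c_0\Phi'$ gives $\la_n^{-\ba}\zeta_n\to c_0\ba A^mG$. By \eqref{pohG}, the left side divided by $\la_n^\al$ tends to $c_0\ba A^{2m}\al^2\omega_Nh>0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{Auxiliary results}
For $u\in X$ write $\mathsf a=\|u\|^2$, $\mathsf b=\int|u|^{p+1}$ and $\mathsf c=\eps\int|u|^{q+1}$. Define
\[
\cN=\{u\in X\setminus\{0\}:\ \mathsf a+\mathsf c=\mathsf b,\ \ (q-1)\mathsf c\le(p-1)\mathsf b\}.
\]
For $u\ne0$, the function $t^{-1}\frac d{dt}I_\eps(tu)=\mathsf a-t^{p-1}\mathsf b+t^{q-1}\mathsf c$ first decreases and then increases. So $tu\in\cN$, $t>0$, exactly when $t$ is its first zero.

Let $u\in\cN$. Then $I_\eps(tu)$ increases on $[0,1]$, and $\frac{q-p}{q-1}\le\mathsf a/\mathsf b\le1$. Evaluating at $t^{p-1}=\mathsf a/\mathsf b$, and using $S(u)=(\mathsf a/\mathsf b)\mathsf b^{2/N}$, we get
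\begin{equation}\label{low}
I_\eps(u)\ge\tfrac1NS(u)^{N/2}+c\,\mathsf c(u),\qquad \cS^{N/2}\le\mathsf b(u)\le CS(u)^{N/2}.
\end{equation}
Conversely, suppose that $\|\zeta\|_{2^*}=1$, $S(\zeta)\le2\cS_N$ and $\mathsf c(\zeta)$ is small. Then the first zero $t$ exists, $t^{p-1}\le3\cS_N$, and
\begin{equation}\label{up}
t\zeta\in\cN,\qquad I_\eps(t\zeta)\le\tfrac1NS(\zeta)^{N/2}+C\,\mathsf c(\zeta).
\end{equation}
The constants in \eqref{low} and \eqref{up} depend only on $N$ and $q$.

\begin{lemma}\label{l:min}
Let $\cC\subset X\setminus\{0\}$ be a cone which meets $\cN$, is invariant under $u\mapsto|u|$, and is relatively closed for the $L^{2^*}$ norm. Then $I_\eps$ attains its infimum on $\cN\cap\cC$ at some $u\ge0$. If $u$ is interior to $\cC$ and $(q-1)\mathsf c(u)<(p-1)\cS^{N/2}$, then $u$ solves \eqref{P}.
\end{lemma}

\begin{proof}
By \eqref{low}, a minimising sequence $u_j\ge0$ is bounded in $X$. The embedding $X\subset L^{2^*}$ is compact, by interpolation between $L^2$ and $L^{q+1}$. So a weak limit $u$ belongs to $\cC$ and satisfies $\mathsf a+\mathsf c\le\mathsf b$. Hence $tu\in\cN$ for some $t\le1$, and
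\[
I_\eps(tu)\le\liminf I_\eps(tu_j)\le\liminf I_\eps(u_j).
\]
Thus $tu$ is a minimiser; rename it $u$. Under the additional assumptions, $\mathsf a+\mathsf c-\mathsf b=0$ is the only active constraint. Its derivative in the direction $u$ is $(q-1)\mathsf c-(p-1)\mathsf b<0$, while $I_\eps'(u)u=0$. So the Lagrange multiplier vanishes. Positivity follows from Lemma \ref{l:KO} and the strong maximum principle.
\end{proof}

The functional $I_\eps$ is coercive and weakly lower semicontinuous on $X$, and $\inf_XI_\eps\to-\infty$ as $\eps\to0$. So $\bar u_\eps$ exists, it solves \eqref{P} for small $\eps$, and
\begin{equation}\label{big}
\|\bar u_\eps\|_{2^*}\to\infty .
\end{equation}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
{\bf Step 1:} {\it Under {\rm(a)} or {\rm(b)}, a subsequence of $u_n$ concentrates.}
The second alternative of Proposition \ref{p:pole} contradicts (b). It also contradicts (a), since $\cS$ is not attained in $H^1_0(\Om)$. So it suffices to show that $|x|^mu_n\le C$. If this fails, Lemma \ref{l:AB} applies.

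Assume (b). Then (A) is excluded by Lemma \ref{l:sweep}. In case (B) we have $u_n(y_n)\to\infty$, so $y_n\to0$. This contradicts Lemma \ref{l:noB}.

Assume (a). Then $V_n\rightharpoonup V\ne0$ in $D^{1,2}(\Rn)$. The rescaled pole $-y_n/\ell_n$ tends to infinity, so $\int V^2|x+y_n/\ell_n|^{-2}\to0$, by Hardy's inequality and the density of $C_c^\infty$. Write $V_n=V+(V_n-V)$ and use the Brezis--Lieb lemma. This gives
\begin{align*}
\|u_n\|^2&\ge\cS_N\|V\|_{2^*}^2+\cS\|V_n-V\|_{2^*}^2+o(1)\\
&\ge\cS\|u_n\|_{2^*}^2+(\cS_N-\cS)\|V\|_{2^*}^2+o(1),
\end{align*}
which contradicts (a).

{\bf Step 2:} {\it Existence, asymptotics and uniqueness.}
Let $u_\eps$ be a minimiser given by Lemma \ref{l:min} with $\cC=X\setminus\{0\}$. Using \eqref{up} with $\zeta\in C_c^\infty(\Om)$, we get $\limsup I_\eps(u_\eps)\le\frac1N\cS^{N/2}$. By \eqref{low}, $S(u_\eps)\to\cS$, $\mathsf c(u_\eps)\to0$, and $u_\eps$ is bounded in $L^{2^*}$. So $u_\eps$ solves \eqref{P} for small $\eps$.

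By Step 1, every sequence $u_{\eps_n}$ with $\eps_n\to0$ has a concentrating subsequence. Hence (i) and (ii) follow from Proposition \ref{p:rate}. Finally, (iii) follows from Step 1 and Proposition \ref{p:uniq}.
\end{proof}

\section{The case $N\ge4$ and proof of Theorem \ref{t2}}

We use the following theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Let $w$ be a bounded positive solution of $-\De w=f(w)$ in $\{x_N>0\}$, vanishing on the boundary, with $f$ locally Lipschitz. If $f(\sup w)\le0$, then $w$ is an increasing function of $x_N$ alone.

\begin{proposition}\label{p:plat}
If $u_n$ and $\tilde u_n$ have a plateau and correspond to the same $\eps_n$, then $u_n=\tilde u_n$ for large $n$.
\end{proposition}

\begin{proof}
Let $g(s)=f(s)/s$. Fix $\theta<1$ such that $g'<0$ on $[\theta,\infty)$, and take $K$ and $O_n$ from Lemma \ref{l:sweep}. Suppose that $\xi_n=w_n-\tilde w_n\not\equiv0$ along a subsequence, and put $M_n=\max_{\overline\Om_n\setminus O_n}|\xi_n|$.

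{\bf Claim:} $|\xi_n|\le\theta^{-1}M_nw_n$ in $O_n$.

We have $L\xi_n=g(w_n)\xi_n+\tilde w_n(g(w_n)-g(\tilde w_n))$. In $O_n$ the last term has the sign of $-\xi_n$. Let $\zeta=(\pm\xi_n-\theta^{-1}M_nw_n)_+1_{O_n}$, which belongs to $X$. If $\zeta\ne0$, testing gives $\|\zeta\|^2<\int g(w_n)\zeta^2$. But $w_n>0$ solves $Lw_n=g(w_n)w_n$. So Picone's inequality gives $\|\varphi\|^2\ge\int g(w_n)\varphi^2$ for $\varphi\in C_c^\infty(\Om_n\setminus\{0\})$. This extends to $H^1_0(\Om_n)$ by density, since $|g(w_n)|\le C(1+|x|^{-2})$ by \eqref{KO1}. The claim follows.

In particular $M_n>0$. Choose a point where $M_n$ is attained. Move the nearest boundary point to the origin, and rotate so that the domains converge to $\{x_N>0\}$. The pole goes to infinity. By \eqref{KO1} and Lemma \ref{l:sweep}, $w_n$ and $\tilde w_n$ converge to bounded positive solutions of the half-space problem, with supremum at least $1$.

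The supremum cannot exceed $1$. Otherwise a limit of translates would have an interior maximum at which $f<0$. By \cite{BCN}, both limits therefore equal $\Theta(x_N)$, where
\[
\Theta'=\sqrt{2(F(1)-F(\Theta))}>0,\qquad\Theta(0)=0 .
\]
By the claim, $\xi_n/M_n$ converges to a bounded solution $\xi\not\equiv0$ of $-\De\xi=f'(\Theta)\xi$, with $\xi=0$ on $\{x_N=0\}$.

The function $\chi(t)=\sup_{x'}|\xi(x',t)|$ is bounded and Lipschitz. It is a supremum of solutions, so $\chi''+f'(\Theta)\chi\ge0$ in distributions. Since $\Theta'''+f'(\Theta)\Theta'=0$, the Wronskian $\chi'\Theta'-\chi\Theta''$ is nondecreasing. It tends to $0$ at infinity, so it is nonpositive, and $\chi/\Theta'$ is nonincreasing. As $\chi(0)=0$, we get $\chi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Lemmas \ref{l:AB} and \ref{l:noB} and Proposition \ref{p:pole}, every sequence of solutions has a subsequence which concentrates, has a plateau, or satisfies (iii). For $\bar u_{\eps_n}$ only a plateau is compatible with \eqref{big}. The three alternatives now follow from Propositions \ref{p:uniq} and \ref{p:plat}.

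Let $x_n$ stay in a compact subset of $\Om\setminus\{0\}$, and let $w_n$ be the rescaling of $\bar u_{\eps_n}$. By \eqref{KO1} and Lemma \ref{l:sweep}, a subsequence of $w_n(x_n/\gamma_n+\cdot)$ converges to a positive entire solution of $-\De w=f(w)$. By \cite{LZ} this solution is $1$. Since $\gamma_n^m=\eps_n^{1/(q-p)}$, the first assertion follows.

Finally, let $\langle x,\nn\rangle\ge0$ on $\pa\Om$. A limit $u_0$ in (iii) satisfies $u_0\le C|x|^{-\nu}$, so \eqref{poh} holds for it with $\eps=0$. This is impossible, because $|\na u_0|>0$ on $\pa\Om$ by Hopf's lemma, and $\int_{\pa\Om}\langle x,\nn\rangle dS>0$. So for small $\eps$ every solution is $u_\eps$ or $\bar u_\eps$. These are distinct by \eqref{big}.
\end{proof}

\section{The case $N=3$ and proof of Theorem \ref{t3}}

Let $W_{y,\ell}$ be the positive multiple of $W((\cdot-y)/\ell)$ with unit $L^6$ norm. By Bianchi and Egnell \cite{BE}, there is $c_1>0$ such that for every $\zeta\in D^{1,2}(\mathbb R^3)$ one can find $a,y,\ell$ with
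\begin{equation}\label{BE}
\|\na\zeta\|_2^2-\cS_3\|\zeta\|_6^2\ge c_1E,\qquad E:=\|\na(\zeta-aW_{y,\ell})\|_{L^2(\mathbb R^3)}^2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
In this proof $\mu\le1/8$, and $c$, $C$ depend only on $q$. Let $\Om=B_1(e)$ with $|e|=1-\tau$, where $\tau\in(0,1/4)$ will be chosen later. Set
\[
\mathbf x(u)=\frac{\int x\,u^6dx}{\int u^6dx},\qquad \cC=\{u\in X\setminus\{0\}:|\mathbf x(u)-e|\le1-3\tau\}.
\]
Note that $|\mathbf x(u)|\ge2\tau$ on $\cC$.

{\bf Claim:} There is $\mu_0(\tau)>0$ with the following property. Let $\mu<\mu_0$, and let $0\le\zeta\in\cC$ satisfy $\|\zeta\|_6=1$ and $S(\zeta)\le\cS_3+\mu$. Then, with $y,\ell$ from \eqref{BE} and $d=\dist(y,\pa\Om)$,
\begin{equation}\label{cl}
|y-\mathbf x(\zeta)|\le\tau,\qquad S(\zeta)\ge\cS_3+c\,\ell/d,\qquad\int\zeta^{q+1}\ge c\,\ell^{-\sigma}.
\end{equation}

By Hardy's inequality, $\|\na\zeta\|_2^2\le(\cS_3+\mu)/(1-4\mu)$, so $E\le C\mu$. As $\mu\to0$, we therefore have $a\to1$ and $\int_{\mathbb R^3\setminus\Om}W_{y,\ell}^6\to0$, uniformly in $\zeta$. Hence $\ell\to0$ and $|y-\mathbf x(\zeta)|\to0$. For small $\mu$ we thus have $\frac12\le a\le2$, $\ell\le\tau$ and $|y-\mathbf x(\zeta)|\le\tau$. Consequently $y\in\Om$, $|y|\ge\tau$ and $2\tau\le d\le1$.

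The function $\zeta$ vanishes on a half-space at distance $d$ from $y$. There $|\na W_{y,\ell}|^2\ge c\,\ell|x-y|^{-4}$, so $E\ge c\,\ell/d$. Next,
\[
\int\frac{\zeta^2}{|x|^2}\le C\ell\int_{\mathbb R^3}\frac{dx}{|x|^2|x-y|^2}+8E\le\frac{C\ell}{|y|}+8E\le\frac C\tau E .
\]
By \eqref{BE}, $S(\zeta)-\cS_3\ge(c_1-C\mu/\tau)E$, which gives the second inequality for small $\mu$. Finally, $\int_{B_\ell(y)}\zeta^6\ge c$, and H\"older's inequality gives the third, since $\sigma=(q-5)/2$. This proves the claim.

Let $\ell_0=\eps^{1/(\sigma+1)}$. Let $\zeta_0$ be $W_{e,\ell_0}$ minus its constant value on $\pa\Om$, normalised in $L^6(\Om)$. That constant and $\int W_{e,\ell_0}^5$ are both $O(\ell_0^{1/2})$. So $\zeta_0\in\cC$, $S(\zeta_0)\le\cS_3+C\ell_0$ and $\mathsf c(\zeta_0)\le C\eps\ell_0^{-\sigma}=C\ell_0$. By \eqref{up}, the minimiser $u$ of Lemma \ref{l:min} satisfies
\[
I_\eps(u)\le\tfrac13\cS_3^{3/2}+C\ell_0 .
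\]
By \eqref{low}, for small $\eps$ the claim applies to $\zeta=u/\|u\|_6$. From \eqref{low} and \eqref{cl} we obtain
\[
\ell/d\le C\ell_0,\qquad \eps\ell^{-\sigma}\le C\,\mathsf c(u)\le C\ell_0 .
\]
The second inequality gives $\ell\ge c\,\ell_0$. The first then gives $d\ge c_*$, where $c_*>0$ depends only on $q$.

Now fix $\tau<c_*/4$ and $\mu<\mu_0(\tau)$. Then $\dist(\mathbf x(u),\pa\Om)\ge d-\tau>3\tau$, so $u$ is interior to $\cC$. Since $\mathsf c(u)\to0$, Lemma \ref{l:min} shows that $u$ solves \eqref{P} for small $\eps$. It is bounded in $L^6$, so $u\ne\bar u_\eps$ by \eqref{big}. Also $u\ne u_\eps$, because $\mathbf x(u_\eps)\to0$. Since $u_\eps\neq\bar u_\eps$, we have three solutions.
\end{proof}

\appendix
\section{}

The nondegeneracy of $U$ is known; see \cite{FP}. We prove it in the form used above.

\begin{lemma}\label{l:nd}
If $|\psi|\le C\Phi$ and $(-\pa_t^2-\De_\omega+\ba^2-p\Phi^{p-1})\psi=0$ on $\mathbb R\times\mathbb S^{N-1}$, then $\psi$ is a multiple of $\Phi'$.
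\end{lemma}

\begin{proof}
Let $J=-\pa_t^2+\ba^2-p\Phi^{p-1}$ and $j=\frac{p+1}2$. From $\Phi'^2=\ba^2\Phi^2-\Phi^{p+1}/j$ we get
\[
J\Phi^j=(1-j^2)\ba^2\Phi^j=-(N-1)\frac{\ba^2}{m^2}\,\Phi^j .
\]
Since $\Phi^j>0$, this is the lowest eigenvalue of $J$. As $\ba<m$, the operator $J+N-1$ is positive. So all nonconstant spherical modes of $\psi$ vanish. The remaining mode and $\Phi'$ are decaying solutions of $Jy=0$, so their Wronskian is zero.
\end{proof}

\end{document}
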